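\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator*{\med}{median}

\title{Testing for Chaos in Deterministic Systems \\ at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

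\begin{document}

\maketitle

\begin{abstract}
Gottwald and Melbourne gave numerical evidence that their $0$--$1$ test for
chaos tolerates moderate measurement noise. On sufficiently long records,
however, any amount of white noise makes that test report chaos.

We construct a binary test that is provably correct in the long run at every
noise level. The noise may be white or coloured, for instance ARMA with unknown
coefficients. Its distribution is unknown and need have no moments. The test
converges almost surely to $0$ for all signals of polynomial complexity,
including periodic and quasiperiodic ones, with an explicit false alarm bound
that does not involve the noise distribution. It converges almost surely to $1$
for every ergodic system of finite positive entropy and almost every observable.
No mixing or hyperbolicity is assumed. In particular, the test is correct for
almost every logistic map.
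\end{abstract}

\section{Introduction}
\label{sec-intro}

A basic problem in time series analysis is to decide whether a sequence of
measurements comes from regular or from chaotic motion. Let $f:X\to X$ be a map,
possibly the time-$\tau$ map of a flow, and let $v:X\to\R$ be an observable. An
experiment does not deliver the signal $\phi(j)=v(f^jx)$, but only
\begin{align} \label{eq-data}
y_j=\phi(j)+\eta_j, \quad j=1,\dots,N,
\end{align}
where $\eta$ is measurement noise. Typically $f$, $v$ and the distribution of
$\eta$ are all unknown.

The traditional approach is to reconstruct the phase space and estimate the
maximal Lyapunov exponent~\cite{Rosenstein,SanoSawada}. Gottwald \&
Melbourne~\cite{GM04} proposed an alternative which works on the series itself
and returns a number $K$, ideally $0$ for regular and $1$ for chaotic dynamics.
In~\cite{GM05} they simplified this test and found in simulations that it
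performs well with $10$--$20\%$ white noise. Its validity for noise-free data was
later proved for smooth quasiperiodic motion and for various classes of chaotic
systems with decay of correlations~\cite{GMvalid}.

There can be no such theorem for noisy data: as recalled in
Section~\ref{sec-trad}, a periodic signal with white noise of any positive
variance has limiting value $K=1$. In this paper we define a new diagnostic
$K_N=\log(1+M_N)/\log n$, where $M_N$ is a normalised mean square displacement
over blocks of length $n=n(N)$. Like the original, it is binary in the limit and
needs no embedding dimension. It has two further properties:
\begin{itemize}
\item[(i)] The limit is unaffected by the size and the distribution of the
noise, and the noise may be correlated.
\item[(ii)] The limit $1$ is guaranteed by positive entropy, with no assumption
on decay of correlations.
\end{itemize}

To state the result we specify the admissible noise and the meaning of regular.
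For $a=(a_0,\dots,a_m)$, write $(a*y)_j=\sum_{t=0}^m a_ty_{j-t}$.

\begin{defn} \label{def-noise}
A stationary real process $(\eta_j)_{j\in\Z}$ is a \emph{noise of order $m$} if
\begin{itemize}
\item[(N1)] the tail $\sigma$-algebra $\bigcap_k\sigma(\eta_j:j\le -k)$ is
trivial, and
\item[(N2)] there is a nonzero $b\in\R^{m+1}$ such that $\zeta=b*\eta$ is
$m$-dependent, that is, $(\zeta_j)_{j\le0}$ is independent of $(\zeta_j)_{j>m}$.
\end{itemize}
The noise is always taken to be independent of the initial condition $x$.
\end{defn}

Every i.i.d.\ sequence has order $0$. Every stationary causal ARMA$(p,q)$
process with i.i.d.\ innovations has order $m$ for all $m\ge\max\{p,q\}$. Orders
add under independent sums, so white noise plus red (AR$(1)$) noise has order
$1$. Multiplying the noise by a constant does not change its order.

\begin{defn} \label{def-poly}
Let $R(L)$ be the least number of subsets of $\R^L$ of $\ell^1$-diameter at most
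$1$ needed to cover all the windows $(\phi(j+1),\dots,\phi(j+L))$, $j\ge0$. The
signal $\phi$ has \emph{polynomial complexity} if $R(L)$ is bounded by a
polynomial in $L$.
\end{defn}

This includes periodic signals, and quasiperiodic signals with any frequencies
and any H\"older observable (Example~\ref{ex-regular}).

Throughout, $X$ is a bounded Borel subset of some $\R^d$, the map $f$ is Borel,
and $v$ is bounded and Borel. We write $\nu$ for an ergodic invariant
probability measure and $h(\nu)$ for its Kolmogorov--Sinai entropy, which is
automatically finite if $f$ is Lipschitz. The test uses only the data, the
integer $m$, and a block length satisfying
\begin{align} \label{eq-n}
n/\log N\to\infty, \qquad \log n/\log N\to0 .
\end{align}
One may always take $n=\lceil(\log N)^2\rceil$. We set $s=2m+1$ and
$B=\lfloor N/(sn)\rfloor$.

\begin{thm} \label{thm-main}
Assume~\eqref{eq-n}, and let $\eta$ be any noise of order $m$.
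\begin{itemize}
\item[(a)] If $\phi$ has polynomial complexity, then $K_N\to0$ almost surely.
Moreover,
\[
\Prob(M_N>30)\le e^{-B/(70n)} \quad\text{for all $N\ge N_0$},
\]
where $N_0$ is the same for all noises of order $m$.
\item[(b)] Suppose that $0<h(\nu)<\infty$. Given $v$, the following holds for
Lebesgue almost every polynomial $P$ on $\R^d$ of degree less than $s(s+1)$,
with an exceptional set that does not depend on the noise. For the observable
$v+P$ and $\nu$-almost every $x$, we have $K_N\to1$ almost surely.
\end{itemize}
\end{thm}

For white noise ($m=0$), the perturbation $P$ is affine. No perturbation is
needed for the benchmark example of~\cite{GM05}.

\begin{cor} \label{cor-logistic}
Let $f(x)=\mu x(1-x)$ and $v(x)=x$. For Lebesgue almost every $\mu\in(1,4]$,
every noise of order $m$ and Lebesgue almost every $x\in[0,1]$, the sequence
$K_N$ converges almost surely. The limit is $0$ if $f$ has an attracting cycle,
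and $1$ otherwise.
\end{cor}

The test is described in Section~\ref{sec-test} and compared with earlier methods
in Section~\ref{sec-trad}. Sections~\ref{sec-regular} and~\ref{sec-chaotic} treat
regular and chaotic dynamics respectively. In Section~\ref{sec-limits} we show
that restrictions of the kind made in Theorem~\ref{thm-main} are needed for any
test.

\section{The test for chaos}
\label{sec-test}

Cut the data into consecutive \emph{frames} of length $s$. Given a filter
$a\in\R^{m+1}$ with $\|a\|_1=1$, put $z=a*y$ and
\begin{align} \label{eq-U}
U_j=(z_{js-m},\dots,z_{js})\in\R^{m+1}.
\end{align}
Note that $U_j$ depends only on the $j$th frame $y_{(j-1)s+1},\dots,y_{js}$. For
$m=0$ there is nothing to filter, and $U_j=\pm y_j$.

Group the frames into $B$ consecutive \emph{blocks} of $n$ frames each. Form a
random \emph{library} $\Lambda\subset\{1,\dots,B\}$ by including each block with
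probability $1/n$, independently of the other blocks and of the data.

Next choose a random frequency $c=(\lambda;c_0,\dots,c_\lambda)$. Here
$\lambda=\ell$ with probability $2^{-\ell}$ for $\ell\ge1$, and the $c_r$ are
independent standard normal vectors in $\R^{m+1}$. We write
$\langle\,\cdot\,\rangle$ for the average over $c$. Given blocks $k$ and $k'$,
let $u_j=U_{(k-1)n+j}$ and $u'_j=U_{(k'-1)n+j}$, and define
\begin{align} \label{eq-p}
p_{k,k'}=\sum_{j=\lambda+1}^n\bigl(e^{\ii c_0\cdot u_j}-e^{\ii c_0\cdot u'_j}\bigr)
\exp\Bigl(\ii\sum_{r=1}^\lambda c_r\cdot u_{j-r}\Bigr),
\qquad
D_a(k,k')=\frac1n\bigl\langle|p_{k,k'}|^2\bigr\rangle .
\end{align}
Clearly $0\le D_a(k,k')\le4n$. We match each block with its best analogue in the
library, take the median over blocks, and optimise the filter:
\begin{align} \label{eq-M}
M_N=\min_{\|a\|_1=1}\ \med_{1\le k\le B}\ \min_{k'\in\Lambda}D_a(k,k'),
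\qquad
K_N=\frac{\log(1+M_N)}{\log n}.
\end{align}
The median is the $\lceil B/2\rceil$th smallest value. If $\Lambda$ is empty, we
set $M_N=4n$.

The idea is as follows. If the dynamics is regular, most blocks have an analogue
with nearly the same underlying signal. For the right filter, the two are then
independent noisy copies of almost the same sequence. The differences
in~\eqref{eq-p} are nearly centred whatever the noise distribution, so $p$
diffuses and $M_N$ stays bounded. If the dynamics is chaotic, blocks much longer
than $\log N$ have no good analogues. Then $p$ drifts for every filter, and $M_N$
grows linearly in $n$.

\begin{rmk}
The average over $c$ is explicit. With $\gamma(u)=e^{-|u|^2/2}$, we have
\[
D_a(k,k')=\frac1n\sum_{j,t=1}^n
\bigl[\gamma(u_j-u_t)-\gamma(u_j-u'_t)-\gamma(u'_j-u_t)+\gamma(u'_j-u'_t)\bigr]H_{j,t},
\]
where $H_{1,t}=H_{j,1}=0$ and $H_{j+1,t+1}=\frac12\gamma(u_j-u_t)(1+H_{j,t})$.
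The expected cost of evaluating the median in~\eqref{eq-M} for one filter is
therefore $O(N^2/n)$. What remains is a minimisation in $m$ variables, which is
absent for white noise.
\end{rmk}

\section{Earlier methods}
\label{sec-trad}

The test in~\cite{GM05} uses $p(n)=\sum_{j\le n}y_j\cos jc$, its mean square
displacement $M(n)$, and $K=\lim\log M(n)/\log n$. For $c\notin\pi\Z$, centred
i.i.d.\ noise of variance $V>0$ adds $Vn/2$ to $M(n)$. Hence a noisy periodic
signal has $K=1$ for almost every $c$. Gottwald \&
Melbourne~\cite[Section~7]{GMimpl} explain the good performance on short records
by a bounded oscillatory term that masks this growth. They propose a tunable
damping term, which trades sensitivity to weak chaos against sensitivity to
noise. They also discuss calibration at a parameter where the dynamics is known
to be regular. Without such extra information, no method based on the
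autocovariance of $y$ can succeed in general. Indeed, the logistic signal at
$\mu=4$ is uncorrelated, so to second order it looks like a fixed point with
white noise.

Several other procedures are supported by simulations. Toker {\it et
al.}~\cite{Toker} combine the $0$--$1$ test with a test for stochasticity and with
denoising. Luo {\it et al.}~\cite{Luo} give a surrogate test for noisy periodic
signals that allows linearly correlated noise; they report that it can miss
chaos at a noise level of $10\%$. Sugihara \& May~\cite{SugiharaMay} proposed to
separate chaos from measurement error by the decay of forecast skill with lead
time. Proposition~\ref{prop-dep} below can be read as a rigorous form of their
principle.

On the theoretical side, Lalley~\cite{Lalley} and Lalley \&
Nobel~\cite{LalleyNobel} show that orbits of suitable chaotic systems can be
recovered from small bounded noise, but in general not from Gaussian noise. So a
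test for all noise levels cannot rely on denoising. McGoff \&
Nobel~\cite{McGoffNobel} prove that fitting a prescribed zero entropy family of
models separates signal from i.i.d.\ noise. Gassiat {\it et
al.}~\cite{GLL20,GLL22} prove that the law of a hidden Markov signal, or of a
multivariate signal with dependent components, can be estimated under independent
errors of unknown distribution. These are the closest rigorous results that we
know of. They do not provide a test for chaos, since the finite-dimensional laws
of a chaotic signal are weak limits of those of periodic signals.

Several of our ingredients are borrowed. Analogues go back to
Lorenz~\cite{Lorenz}, and the relation between entropy and the time scale
$\log N$ is familiar from Ornstein \& Weiss~\cite{OW93}. Characteristic functions
were used to detect serial dependence by Hong~\cite{Hong}, among others. The
removal of an unknown noise law by analytic continuation is as
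in~\cite{GLL20,GLL22}. Lemma~\ref{lem-track} is a finitary relative of
Furstenberg's disjointness theorem~\cite{Furstenberg} and of the mean width
estimates in~\cite{McGoffNobel}. The perturbation argument in
Proposition~\ref{prop-generic} follows the method of~\cite{BGS,SYC}.

\section{The case of regular dynamics}
\label{sec-regular}

Normalise $b$ in (N2) so that $\|b\|_1=1$. The vectors
\begin{align} \label{eq-Z}
Z_j=(\zeta_{js-m},\dots,\zeta_{js}), \quad j\in\Z,
\end{align}
are i.i.d., since the last index in $Z_j$ and the first in $Z_{j+1}$ differ by
$m+1$. By the $k$th \emph{signal block} we mean the vector
$(\phi((k-1)sn+1),\dots,\phi(ksn))$. The next result holds for each fixed $N$ and
for an arbitrary nonrandom sequence $\phi$.

\begin{thm} \label{thm-regular}
Suppose that all but at most $B/10$ of the signal blocks lie in a union of at
most $B/(30n)$ sets of $\ell^1$-diameter at most $\rho$. Then for every noise of
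order $m$,
\[
\Prob\bigl(M_N>10(\sqrt2+\rho/\sqrt n)^2\bigr)\le e^{-B/(70n)}.
\]
\end{thm}

\begin{proof}
It suffices to bound the median for the filter $a=b$. Then $U_j=S_j+Z_j$, where
$S_j$ is nonrandom. Put $\Gamma=(\sqrt2+\rho/\sqrt n)^2$.

Consider two blocks $k\ne k'$ whose signal blocks lie in the same set, and
write $w_j,w'_j$ for the nonrandom parts of $u_j,u'_j$. Since $\|b\|_1=1$, we
have $\sum_j|w_j-w'_j|\le\rho$. Fix $c$ and let $\psi=\E e^{\ii c_0\cdot Z_1}$.
Then
\[
e^{\ii c_0\cdot u_j}-e^{\ii c_0\cdot u'_j}
=\psi\,\bigl(e^{\ii c_0\cdot w_j}-e^{\ii c_0\cdot w'_j}\bigr)+\xi_j ,
\]
where $\xi_j$ is centred, independent of $(u_t,u'_t)_{t<j}$, and satisfies
$\E|\xi_j|^2\le2$. The second factor in~\eqref{eq-p} has modulus one and is
determined by $(u_t)_{t<j}$. Hence the $\xi_j$ contribute to $p_{k,k'}$ a sum of
martingale differences with second moment at most $2n$. The remaining
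contribution is bounded by $\sum_j|c_0\cdot(w_j-w'_j)|$, whose root mean square
over $c$ is at most $\rho$. By Minkowski's inequality,
\begin{align} \label{eq-pair}
\E D_b(k,k')\le n^{-1}(\sqrt{2n}+\rho)^2=\Gamma .
\end{align}
This holds trivially for $k=k'$.

Assign each covered block to one set containing it, and divide the blocks of each
set into groups of exactly $3n$, with fewer than $3n$ left over. At most
$B/10+B/10$ blocks belong to no group. Call a block $k$ in a group \emph{bad} if
the group contains no library block, or if $D_b(k,k')>10\Gamma$ where $k'$ is the
first library block in the group. By~\eqref{eq-pair} and Markov's inequality,
this has probability at most $e^{-3}+0.1<0.15$.

The numbers of bad blocks in the different groups are independent and lie in
$[0,3n]$, and there are at most $B/(3n)$ groups. If $M_N>10\Gamma$, then more than
$B/2$ blocks are ungrouped or bad, so more than $0.3B$ are bad. By Hoeffding's
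inequality, the probability of this is at most
\[
\exp\bigl(-2(0.15B)^2/(3nB)\bigr)\le e^{-B/(70n)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
By~\eqref{eq-n}, $R(sn)=N^{o(1)}$ and $B/n=N^{1-o(1)}$. So for large $N$,
Theorem~\ref{thm-regular} applies with $\rho=1$. For $n\ge10$ its threshold is at
most $30$. By the Borel--Cantelli lemma, almost surely $M_N\le30$ for all large
$N$, and hence $K_N\to0$.
\end{proof}

\begin{example} \label{ex-regular}
If $\phi$ converges exponentially to a periodic sequence, then $R(L)$ is bounded.

Suppose next that $|f^jx-f^jx'|\le Cj^\kappa|x-x'|$ for $j\ge1$ and that $v$ is
H\"older with exponent $\alpha$. Points within $\eps$ of each other generate
windows at $\ell^1$-distance $O(L^{1+\kappa\alpha}\eps^\alpha)$, so
$R(L)=O(L^{d(\kappa+1/\alpha)})$. This covers all rotations of tori.

It also covers the skew shift $(x_1,x_2)\mapsto(x_1+\omega,x_2+x_1)\bmod1$ with
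$\omega$ irrational. For $v=\cos2\pi x_2$ this zero entropy signal is
uncorrelated, so the test in~\cite{GM05} gives $K=1$ even without noise.
\end{example}

There is a weaker conclusion for all systems of zero entropy. We need a form of
the ergodic theorem for blocks, which is used again in Section~\ref{sec-chaotic}.

\begin{lemma} \label{lem-block}
Let $T$ be an ergodic measure-preserving transformation of a probability space
and let $F$ be bounded and measurable. If $n=n(N)\to\infty$ and $B=B(N)\ge1$,
then almost surely
\[
\frac1B\sum_{k=1}^B\Bigl|\frac1n\sum_{j=1}^nF\circ T^{(k-1)n+j}-\E F\Bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Let $F_L=L^{-1}\sum_{t=0}^{L-1}F\circ T^t-\E F$. Replacing $F-\E F$ by $F_L$
changes each block average by $O(L/n)$. By Birkhoff's theorem the $\limsup$ is
therefore at most $\|F_L\|_1$, and this tends to zero as $L\to\infty$.
\end{proof}

\begin{prop} \label{prop-zero}
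Suppose that $h(\nu)=0$, and let $n=\lceil A\log N\rceil$ with $A>0$. Then for
$\nu$-almost every $x$ and every noise of order $m$, we have $M_N/n\to0$ almost
surely.
\end{prop}

\begin{proof}
Fix $0<\eps<\min\{1,1/(2sA)\}$ and round $v$ to a multiple of $\eps$. By the
Shannon--McMillan theorem, for some $L$ there is a dictionary of at most
$e^{\eps L}$ rounded words of length $L$ with total probability greater than
$1-\eps$. Apply Lemma~\ref{lem-block} to $f$, with blocks of length $sn$. For
large $N$, all but at most $B/10$ of the blocks contain at most $2\eps sn$
positions at which a word outside the dictionary begins.

In such a block, some residue class modulo $L$ contains at most $2\eps sn/L$ of
these positions. Parse the rounded block into words along this class. Replace
the words outside the dictionary by a fixed dictionary word, and the two
incomplete ends by zeros. For large $N$, the result is within $\ell^1$-distance
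$C\eps n$ of the signal block, where $C$ depends only on $s$ and $\sup|v|$. The
number of possible results is at most $Le^{\eps sn}=O(N^{1/2})$.

Theorem~\ref{thm-regular} with $\rho=2C\eps n$ and the Borel--Cantelli lemma now
give $\limsup M_N/n\le40C^2\eps^2$. Let $\eps\to0$ along a sequence.
\end{proof}

\section{The case of chaotic dynamics}
\label{sec-chaotic}

We first identify the observables for which the test works. We then show that
chaos leaves a short-range dependence in the data which neither the noise nor the
filter can remove. Finally we show that no small library can imitate this
dependence.

\subsection{Nondegenerate observables}

Let $\hat X$ be the space of two-sided orbits $(x_j)_{j\in\Z}$, $x_{j+1}=f(x_j)$,
with shift $\hat f$ and the ergodic measure $\hat\nu$ extending $\nu$. Its entropy
is $h(\nu)$. Say that a set has zero entropy if the partition into that set and
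its complement generates a process of zero entropy. We use three standard
facts~\cite{Glasner,Rokhlin}.
\begin{itemize}
\item[(E1)] The sets of zero entropy form an invariant $\sigma$-algebra $\Pi$, the
Pinsker algebra. It is the same for $\hat f$ and $\hat f^s$.
\item[(E2)] Every set in the tail $\sigma$-algebra of a finite-valued stationary
process has zero entropy.
\item[(E3)] The entropy of the process generated by a finite partition $\beta$
equals $\lim_{J\to\infty}J^{-1}H\bigl(\bigvee_{j=0}^{J-1}\hat f^{-j}\beta\mid\Pi\bigr)$.
\end{itemize}

\begin{defn} \label{def-nondeg}
The observable $v$ is \emph{nondegenerate} (for the given $m$) if for each
nonzero $q\in\R^s$, the conditional distribution of
$v_q=\sum_{t=1}^sq_tv(x_t)$ given $\Pi$ almost surely has no atoms.
\end{defn}

\begin{lemma} \label{lem-atom}
If $h(\nu)>0$, then for each $j$ the conditional distribution of $x_j$ given
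$\Pi$ almost surely has no atoms.
\end{lemma}

\begin{proof}
By invariance of $\Pi$ we may take $j=0$. Let $\omega:\hat X\to[0,1]$ be the mass
that the conditional distribution of $x_0$ gives to the value actually taken.
Since $x_1$ is a function of $x_0$ and $\Pi$ is invariant,
$\omega\circ\hat f\ge\omega$. By ergodicity $\omega$ is constant. Suppose that
$\omega>0$. Given $\Pi$, the point $x_0$, and with it the whole forward orbit,
then takes at most $1/\omega$ values. By (E3), every finite partition of $X$
generates a process of zero entropy, so $h(\nu)=0$.
\end{proof}

\begin{prop} \label{prop-generic}
Suppose that $h(\nu)>0$.
\begin{itemize}
\item[(a)] For every $v$, the observable $v+P$ is nondegenerate for almost every
polynomial $P$ of degree less than $s(s+1)$.
\item[(b)] If $X$ is an interval and $f$ is a polynomial of degree at least two,
then $v(x)=x$ is nondegenerate for every $m$.
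\end{itemize}
\end{prop}

\begin{proof}
(a) Let $x^{(0)},\dots,x^{(s)}$ be orbits drawn independently from one and the
same conditional measure of $\hat\nu$ given $\Pi$, the latter being chosen at
random according to $\hat\nu$. The $s(s+1)$ points $x^{(r)}_t$, where
$0\le r\le s$ and $1\le t\le s$, are almost surely distinct. For different $r$
this follows from Lemma~\ref{lem-atom}. For equal $r$ it holds because an ergodic
measure of positive entropy gives no mass to periodic points.

Polynomials of degree less than $s(s+1)$ take arbitrary prescribed values at
these points. Hence the determinant of the $s\times s$ matrix
\[
\bigl((v+P)(x^{(r)}_t)-(v+P)(x^{(0)}_t)\bigr)_{r,t=1}^s
\]
is a nonzero polynomial in the coefficients of $P$. By Fubini's theorem, for
almost every $P$ the matrix is almost surely invertible. Fix such a $P$ and let
$q\ne0$. If $(v+P)_q$ had a conditional atom with positive probability, then with
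positive probability it would take the same value on all $s+1$ orbits. On that
event $q$ lies in the kernel of the matrix, a contradiction.

(b) The iterates $f,\dots,f^s$ have distinct positive degrees. So $v_q$ is a
nonconstant polynomial in $x_0$ and has finite level sets. Now apply
Lemma~\ref{lem-atom}.
\end{proof}

\subsection{Dependence in the filtered data}

In this subsection and the next, $h(\nu)<\infty$, $v$ is nondegenerate, and $\eta$
is a noise of order $m$.

The map $\hat f^s$ has finitely many ergodic components. Each lies in $\Pi$ and
has finite entropy. We fix one of them, with normalised measure, and take its
product with the noise process. Let $T$ denote the shift by $s$ steps on this
product. By (N1) the noise is mixing, so $T$ is ergodic. Inclusions of
$\sigma$-algebras are understood modulo null sets.

Fix a filter $a$, and define $U_j$, $j\in\Z$, by~\eqref{eq-U} with
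$y_j=v(x_j)+\eta_j$. Thus $U_j=U_0\circ T^j$. Let $\beta_r$ be an increasing
sequence of finite partitions generating the Borel sets of $\R^{m+1}$, and write
$\beta_r(u)$ for the cell containing $u$. Define
\[
\cP=\sigma(U_j:j<0), \qquad
\cT_r=\bigcap_k\sigma\bigl(\beta_r(U_j):j\le-k\bigr), \qquad
\cT=\bigvee_r\cT_r .
\]
Then $\cT$ is $T$-invariant and $\cT\subset\cP$. It represents what can be learnt
from the remote past at finite precision. The restriction to finite precision
matters, because without noise the exact remote past may determine everything.

\begin{prop} \label{prop-dep}
For every filter $a$, the vector $U_0$ is not conditionally independent of $\cP$
given $\cT$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the $\sigma$-algebra generated by the orbit. We show first
that $\cT\subset\Pi\subset\mathcal X$. Put
$\mathcal G_k=\mathcal X\vee\sigma(\eta_j:j\le-k)$. Let $F$ be the product of a
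bounded function of the orbit and a bounded function of the noise. By
independence, (N1) and reverse martingale convergence,
$\E(F|\mathcal G_k)\to\E(F|\mathcal X)$. Such products span a dense subspace of
$L^1$, so $\bigcap_k\mathcal G_k=\mathcal X$. Hence $\cT_r\subset\mathcal X$. By
(E2) and (E1), $\cT_r\subset\Pi$ for each $r$, and so $\cT\subset\Pi$.

Suppose that the proposition fails. By invariance of $\cT$, the $U_j$ are then
mutually independent given $\cT$. So are the variables $V_j=(b*a*y)_{js}$, since
$V_j$ is a linear function of $U_j$. Convolutions commute, and therefore
\[
V_j=\chi_j+\xi_j, \qquad
\chi_j=\sum_{t=0}^{2m}(a*b)_t\,v(x_{js-t}), \qquad
\xi_j=(a*\zeta)_{js}.
\]
Here $\xi_j$ is a fixed linear function of the vector $Z_j$ in~\eqref{eq-Z}. Thus
the $\xi_j$ are i.i.d.\ and independent of $\mathcal X$, even when $a$ is not the
correct filter. Also $a*b\ne0$, so $\chi_1=v_q$ for some $q\ne0$.

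Let $\psi$ be the characteristic function of $\xi_1$. Since
$\cT\subset\mathcal X$, conditional independence of $V_1,\dots,V_J$ gives, for
each $\theta\in\R^J$,
\[
\E\bigl(e^{\ii\sum_j\theta_j\chi_j}\,\big|\,\cT\bigr)\prod_{j=1}^J\psi(\theta_j)
=\prod_{j=1}^J\E\bigl(e^{\ii\theta_j\chi_j}\,\big|\,\cT\bigr)\,\psi(\theta_j).
\]
Choose a regular conditional distribution for $(\chi_1,\dots,\chi_J)$. Almost
surely the identity holds for all rational $\theta$, and for $\theta$ near zero
the factors $\psi(\theta_j)$ are nonzero and can be cancelled. The $\chi_j$ are
bounded, so what remains on each side is an entire function of $\theta$. The two
sides therefore agree everywhere. Hence the $\chi_j$ are mutually independent
given $\cT$.

For every finite partition $\alpha$ of $\R$, it follows that
\[
\frac1JH\bigl(\alpha(\chi_1),\dots,\alpha(\chi_J)\bigr)
\ge\frac1JH\bigl(\alpha(\chi_1),\dots,\alpha(\chi_J)\mid\cT\bigr)
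=H\bigl(\alpha(\chi_1)\mid\cT\bigr).
\]
So $H(\alpha(\chi_1)|\cT)$ is at most the entropy of $\hat f^s$ on the chosen
component, which is finite. On the other hand, the conditional distribution of
$\chi_1$ given $\cT$ is a mixture of its conditional distributions given $\Pi$,
and so has no atoms. Along refining partitions of the range of $\chi_1$ with mesh
tending to zero, the largest conditional probability of a cell tends to zero
almost surely. Hence $H(\alpha(\chi_1)|\cT)\to\infty$, a contradiction.
\end{proof}

We restate this in terms of the Gaussian $\gamma(u)=e^{-|u|^2/2}$.

\begin{cor} \label{cor-witness}
There exist $\Delta>0$, $\ell\ge1$, a function $g(u)=\gamma(u-w)$ and a finite
real linear combination
$W=\sum_t\alpha_t\prod_{r=1}^\ell\gamma(U_{-r}-w_{t,r})$ such that
\begin{align} \label{eq-witness}
\E\bigl(g(U_0)W\bigr)\ge0.9\Delta, \qquad \|\E(W|\cT)\|_1\le0.1\Delta .
\end{align}
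\end{cor}

\begin{proof}
For any probability measure $\pi$ on a Euclidean space, the translates of
$\gamma$ span a dense subspace of $L^1(\pi)$. Indeed, if a bounded function $F$
annihilates them, then the convolution of $\gamma$ with $F\pi$ vanishes, and so
the Fourier transform of $F\pi$ vanishes.

By Proposition~\ref{prop-dep}, there is therefore a translate $g$ for which
\[
W^*=\E(g(U_0)|\cP)-\E(g(U_0)|\cT)
\]
is nonzero. Let $\Delta=\E(W^*)^2$. Then $\E(W^*|\cT)=0$ and
$\E(g(U_0)W^*)=\Delta$. Since $W^*$ is $\cP$-measurable, martingale convergence
and the same density statement provide $W$ of the required form with
$\|W-W^*\|_1\le0.1\Delta$. As $0\le g\le1$, this gives~\eqref{eq-witness}.
\end{proof}

\subsection{Linear growth of the mean square displacement}

From now on $n\to\infty$, $\log n/\log N\to0$ and $J=Bn$, so that $J/N\to1/s$.

\begin{lemma} \label{lem-track}
Let $W$ be a bounded Borel function of $U_{-1},\dots,U_{-\ell}$, put
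$W_j=W\circ T^j$, and let $\eps>0$. There exists $\kappa>0$ with the following
property. If $\cV_N\subset[0,1]^J$ are nonrandom sets with
$|\cV_N|\le e^{\kappa J}$ for large $N$, then almost surely
\[
\limsup_{N\to\infty}\ \max_{\omega\in\cV_N}
\Bigl|\frac1J\sum_{j=1}^J\omega_jW_j\Bigr|\le\|\E(W|\cT)\|_1+\eps .
\]
\end{lemma}

\begin{proof}
Let $|W|\le C$. For large $r$, the conditional expectation $W'$ of $W$ given
$\beta_r(U_{-1}),\dots,\beta_r(U_{-\ell})$ satisfies $\|W-W'\|_1\le\eps/4$. Fix
such an $r$ and put $\cF_j=\sigma(\beta_r(U_t):t<j)$. As $\tau\to\infty$, we have
$\E(W'|\cF_{-\tau})\to\E(W'|\cT_r)$ in $L^1$. Since $\cT_r\subset\cT$, we can fix
$\tau\ge1$ such that
\[
\|\E(W'|\cF_{-\tau})\|_1\le\|\E(W|\cT)\|_1+\eps/2 .
\]
Put $G=W'-\E(W'|\cF_{-\tau})$. Then
$\|W-G\|_1\le\|\E(W|\cT)\|_1+3\eps/4$. By Birkhoff's theorem applied to $|W-G|$,
it remains to show that $G$ contributes at most $\eps/4$.

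The variable $G_j=G\circ T^j$ is $\cF_j$-measurable and bounded by $2C$, and
$\E(G_j|\cF_{j-\tau})=0$. So for fixed $\omega$, the terms $\omega_jG_j$ with $j$
in a given residue class modulo $\tau$ are martingale differences. For $J\ge\tau$
each class has at most $2J/\tau$ terms, and Azuma's inequality gives
\[
\Prob\Bigl(\Bigl|\sum_{j=1}^J\omega_jG_j\Bigr|>\frac{\eps J}4\Bigr)
\le2\tau\exp\Bigl(-\frac{\eps^2J}{256\,\tau C^2}\Bigr).
\]
Take $\kappa=\eps^2/(512\,\tau C^2)$. The sum of these probabilities over
$\omega\in\cV_N$ is at most $2\tau e^{-\kappa J}$, which is summable in $N$.
\end{proof}

\begin{thm} \label{thm-chaos}
Suppose that $h(\nu)<\infty$, that $v$ is nondegenerate and that $\eta$ is a noise
of order $m$. There are constants $A_0,\delta>0$ with the following property. If
$n\ge A_0\log N$ for large $N$ and $\log n/\log N\to0$, then there is a Borel set
$X_0$ with $\nu(X_0)=1$ such that
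\[
\liminf_{N\to\infty}M_N/n\ge\delta \quad\text{almost surely}
\]
for every signal $\phi$ satisfying
\begin{align} \label{eq-shadow}
\frac1N\sum_{j=1}^N|\phi(j)-v(f^jx)|\to0 \quad\text{for some $x\in X_0$}.
\end{align}
\end{thm}

Condition~\eqref{eq-shadow} allows for transients. For uniformly continuous $v$,
it covers every orbit that is asymptotic to a typical one.

\begin{proof}
Since $B/n=N^{1-o(1)}$, Chernoff's bound and the Borel--Cantelli lemma show that
almost surely $1\le|\Lambda|\le2B/n$ for large $N$. We assume this from now on.

Fix a filter $a^0$. Let $U_j$ be the corresponding stationary process, and choose
$\Delta,\ell,g,W$ by Corollary~\ref{cor-witness}. Put $\eps=\Delta/100$,
$g_j=g(U_j)$ and $W_j=W\circ T^j$. Let $\phi$ be a signal with
$N^{-1}\sum_{j\le N}|\phi(j)-v(x_j)|\to0$, and let $a$ be a filter with
$\|a-a^0\|_1<\theta$, where $\theta>0$ is chosen below. We write
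$\tilde U_j,\tilde g_j,\tilde W_j$ for the corresponding quantities computed with
the filter $a$ from the data $\phi(j)+\eta_j$. Let $M^a$ be the median
in~\eqref{eq-M} for this filter.

There is a set $\cK$ of $\lceil B/2\rceil$ blocks such that each $k\in\cK$ has an
analogue $k'\in\Lambda$ with $D_a(k,k')\le M^a$. Let $I$ be the set of indices
$j=(k-1)n+t$ with $k\in\cK$ and $\ell<t\le n$. For such $j$, put $j'=(k'-1)n+t$.
We estimate
\[
S=\frac1J\sum_{j\in I}(\tilde g_j-\tilde g_{j'})\tilde W_j
\]
from above and from below.

For the upper bound, define
\[
\Psi(c)=2^\ell\,1_{\{\lambda=\ell\}}\,e^{-\ii c_0\cdot w}
\sum_t\alpha_t\exp\Bigl(-\ii\sum_{r=1}^\ell c_r\cdot w_{t,r}\Bigr),
\qquad C_0=\langle|\Psi|^2\rangle^{1/2}<\infty .
\]
A standard normal vector has characteristic function $\gamma$. Hence
$\langle p_{k,k'}\Psi\rangle$ is exactly the contribution of block $k$ to $JS$. By
the Cauchy--Schwarz inequality,
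\begin{align} \label{eq-upper}
|S|\le J^{-1}|\cK|\,C_0\sqrt{nM^a}\le C_0\sqrt{M^a/n}.
\end{align}

The lower bound takes three steps. All $o(1)$ terms are almost sure, and uniform
in $a$, in $\cK$ and in the choice of analogues.

\emph{Step 1.} We replace $\tilde g_j$ and $\tilde W_j$ by $g_j$ and $W_j$, leaving
$\tilde g_{j'}$ unchanged. Since $g$ and $W$ are bounded and Lipschitz, $S$
changes by at most $C_1J^{-1}\sum_{j=1}^J\min\{1,|\tilde U_j-U_j|\}$, where $C_1$
depends only on $g$ and $W$. Now $|\tilde U_j-U_j|\le\theta Y_j+E_j$, where $Y_j$
and $E_j$ are the $\ell^1$ norms of the $j$th frames of $v(x_t)+\eta_t$ and of
$\phi(t)-v(x_t)$ respectively. The average of the $E_j$ tends to zero. By
Birkhoff's theorem, the change is at most $C_1\E\min\{1,\theta Y_1\}+o(1)$. By
dominated convergence, we can fix $\theta$ so that this is at most $\eps+o(1)$.

\emph{Step 2.} By Lemma~\ref{lem-block} and~\eqref{eq-witness},
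\[
\frac1J\sum_{j\in I}g_jW_j=\frac{|\cK|}B\,\E\bigl(g(U_0)W\bigr)+o(1)
\ge0.45\Delta-o(1).
\]

\emph{Step 3.} It remains to bound $J^{-1}\sum_{j\in I}\tilde g_{j'}W_j$. Fix an
integer $Q\ge\sup|W|/\eps$. For $j\in I$, let $\omega_j$ be $\tilde g_{j'}$ rounded
down to a multiple of $1/Q$, and let $\omega_j=0$ for $j\notin I$. The rounding
changes the average by at most $\eps$. Let $\cV_N$ consist of all sequences in
$\{0,1/Q,\dots,1\}^J$ whose $B$ consecutive words of length $n$ include at most
$2B/n$ distinct nonzero words. This set is nonrandom. It contains $\omega$,
because the word in a block $k\in\cK$ depends only on its analogue
$k'\in\Lambda$. Choosing first the words and then their positions, we find for
large $N$ that
\[
\log|\cV_N|\le2B\log(Q+1)+B\log(1+2B/n)\le\frac{2\log N}n\,J .
\]
Let $\kappa$ be given by Lemma~\ref{lem-track}. If $A_0\ge2/\kappa$, that lemma
and~\eqref{eq-witness} yield
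\[
\Bigl|\frac1J\sum_{j\in I}\tilde g_{j'}W_j\Bigr|\le0.1\Delta+2\eps+o(1).
\]

Combining the three steps, $S\ge0.35\Delta-3\eps-o(1)\ge0.3\Delta$ for large $N$.
By~\eqref{eq-upper}, almost surely for all large $N$,
\[
M^a/n\ge(0.3\Delta/C_0)^2 \quad\text{for all filters $a$ with $\|a-a^0\|_1<\theta$}.
\]

The set of filters is compact, so finitely many of these neighbourhoods cover it.
There are also only finitely many ergodic components of $\hat f^s$. Let $A_0$ be
the largest of the resulting constants $2/\kappa$, and let $\delta$ be the
smallest of the resulting lower bounds. The null sets that we discarded do not
depend on $\phi$. By Fubini's theorem, there is a Borel set $X_0$ of full measure
such that they remain null conditionally on $x_0=x$ for each $x\in X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
By Proposition~\ref{prop-generic}(a), almost every $v+P$ is nondegenerate.
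By~\eqref{eq-n} and Theorem~\ref{thm-chaos}, almost surely
$\delta n/2\le M_N\le4n$ for large $N$. Hence $K_N\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-logistic}]
By Lyubich~\cite{Lyubich}, for almost every $\mu$ the map has either a hyperbolic
attracting cycle, which attracts almost every orbit, or an absolutely continuous
invariant probability measure $\nu$. In the first case, $K_N\to0$ by
Example~\ref{ex-regular} and Theorem~\ref{thm-main}(a).

In the second case, Blokh \& Lyubich~\cite{BlokhLyubich} show that $f$ is ergodic
with respect to Lebesgue measure and that $h(\nu)>0$. Hence $\nu$ is ergodic, and
$h(\nu)\le\log2$. By Proposition~\ref{prop-generic}(b), Theorem~\ref{thm-chaos}
applies. The Borel set $X_1=\bigcap_{j\ge0}f^j(X_0)$ has full $\nu$-measure. The
set of $x$ such that $f^jx\in X_1$ for all large $j$ equals its own preimage and
has full $\nu$-measure, so it has full Lebesgue measure. For such $x$, we have
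$f^jx=f^jx'$ for some $j$ and some $x'\in X_0$. Thus~\eqref{eq-shadow} holds, and
$K_N\to1$.
\end{proof}

Proposition~\ref{prop-zero} and Theorem~\ref{thm-chaos} together characterise
positive entropy, with no assumption on complexity.

\begin{cor} \label{cor-entropy}
Let $h(\nu)<\infty$, and observe $v+P$ through any noise of order $m$, where $P$
is a typical polynomial as in Theorem~\ref{thm-main}(b). Take
$n=\lceil A\log N\rceil$ and let $x$ have distribution $\nu$. Then $h(\nu)=0$ if
and only if $M_N/n\to0$ almost surely for every $A>0$. \qed
\end{cor}

\section{Comparison with arbitrary tests}
\label{sec-limits}

By a \emph{test} we now mean any sequence of Borel functions
$\Theta_N:\R^N\to[0,1]$, giving the probability of reporting chaos.

First, some observables have to be excluded. The contracting coordinate of the
baker's map satisfies $\phi(j+1)=\frac12(\phi(j)+d_j)$, where the $d_j$ are
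independent fair binary digits. So this chaotic signal is itself a noise of order
$1$. No test can distinguish it from a fixed point observed through that noise.

Second, the amount of complexity allowed in Theorem~\ref{thm-regular} is close to
the best possible. That theorem bounds the false alarm probability uniformly over
all periodic signals of period at most $B/(30n)$. For
$n=\lceil(\log N)^2\rceil$, this is of order $N/(\log N)^4$. On the other hand,
every signal agrees up to time $N$ with a signal of period $N$. A test that rarely
reports chaos for any signal of period $N$ therefore rarely reports it at all.

Third, a quantitative hypothesis such as polynomial complexity cannot be replaced
by zero entropy, or even by uniform almost periodicity. The proof uses an
alternating construction of a type that is well known in ergodic theory
(cf.~\cite{OW90}).

\begin{prop} \label{prop-impossible}
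Let the noise be i.i.d.\ standard normal, and let initial conditions be drawn
from the invariant measure. Suppose that $\E\Theta_N\to1$ whenever
$0<h(\nu)<\infty$ and $v$ is nondegenerate for $m=0$. Then there is an ergodic
rotation of a compact abelian group, with a continuous observable, for which
$\limsup\E\Theta_N=1$.
\end{prop}

\begin{proof}
Let $F_N(u)=\E\Theta_N(u+\eta)$ for $u\in\R^N$. The total variation distance
between the laws of $u+\eta$ and $u'+\eta$ is at most $|u-u'|$, so
\begin{align} \label{eq-lip}
|F_N(u)-F_N(u')|\le\sqrt N\,\|u-u'\|_\infty .
\end{align}
We construct sequences $\phi_k$ of period $L_k$, starting from $\phi_1=0$,
$L_1=1$ and $\eps_1=1$.

Given $\phi_k$ and $\eps_k$, consider the map $(t,z)\mapsto(t+1,4z(1-z))$ on
$(\Z/L_k\Z)\times[0,1]$, with the product of the uniform measure and the arcsine
law. It is ergodic, since the second factor is mixing, and it has entropy
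$\log2$. The observable $\phi_k(t)+\eps_kz$ has finite level sets, so it is
nondegenerate by Lemma~\ref{lem-atom}. Hence $\E\Theta_{N_k}>1-1/k$ for this
system, for some $N_k\ge k$.

Take a typical orbit $(t,z_t)$ starting at $t=0$, and a large multiple $L_{k+1}$
of $L_k$. Put $\phi_{k+1}(t)=\phi_k(t)+\eps_kz_t$ for $0\le t<L_{k+1}$, and extend
periodically. By Birkhoff's theorem, if $L_{k+1}$ is large enough then
\begin{align} \label{eq-fool}
\frac1{L_{k+1}}\sum_{t=0}^{L_{k+1}-1}
F_{N_k}\bigl(\phi_{k+1}(t+1),\dots,\phi_{k+1}(t+N_k)\bigr)>1-\frac1k .
\end{align}
Also $\|\phi_{k+1}-\phi_k\|_\infty\le\eps_k$. Set
$\eps_{k+1}=\frac12\min\{\eps_k,1/(k\sqrt{N_k})\}$.

Addition of $1$ is an ergodic rotation of the inverse limit of the groups
$\Z/L_k\Z$. The $\phi_k$ define continuous functions on this group. They converge
uniformly to a function $v$ with $\|v-\phi_{k+1}\|_\infty\le1/(k\sqrt{N_k})$.
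By~\eqref{eq-lip} and~\eqref{eq-fool}, this observable gives
$\E\Theta_{N_k}\ge1-2/k$ for all $k$.
\end{proof}

\section{Summary}

We have given a $0$--$1$ test for chaos that remains valid under measurement
noise of any size and unknown distribution, including coloured noise of known
finite order. It yields $0$ for every signal of polynomial complexity, with a
finite-sample false alarm bound. It yields $1$ for typical observables of every
ergodic system of finite positive entropy, in any dimension. For the logistic
family it gives the correct answer at almost every parameter.

The results are theoretical, and no numerical experiments have been carried out.
The constants have not been optimised, and we do not claim an advantage on
records as short as those in~\cite{GM05}. The amount of data needed to detect
chaos depends on the system and on the noise, and we have not quantified it. It
also remains open whether the bound $m$ on the order of the noise can be
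dispensed with, and what can be said when noise enters the dynamics itself.

\end{document}
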